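# A short proof of large-data well-posedness for the bosonic Boltzmann–Nordheim equation in a slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkeryd and Nouri proved existence, uniqueness, $L^1$ stability, the conservation laws and an $L^\infty$ blow-up alternative for the bosonic Boltzmann–Nordheim equation in a periodic slab with two-dimensional velocities. We give a short, self-contained proof of their theorem. It uses no anyon equation or other approximating equation, no Bony functional and no lemmas on velocity tails. Apart from a routine contraction and a Gronwall argument, it consists of one linear a priori estimate. It also gives an explicit lifespan, depending only on the supremum and the energy of the datum, and a lower bound on the blow-up rate.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T\times\mathbb R^2$. We study

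$$\partial_tf+v_1\partial_xf=Q(f),\qquad f(0)=f_0, \tag{1}$$

$$Q(f)=\int_{\mathbb R^2\times S^1}B\,\big[f'f'_*(1+f)(1+f_*)-ff_*(1+f')(1+f'_*)\big]\,dv_*\,dn .$$

Here $f,f_*,f',f'_*$ are the values of $f$ at $v$, $v_*$ and

$$v'=v-((v-v_*)\cdot n)\,n,\qquad v'_*=v_*+((v-v_*)\cdot n)\,n .$$

The kernel $B=B(|v-v_*|,\theta)$ is measurable, and $\theta\in[0,\pi]$ is the angle between $n$ and $v-v_*$. A constant factor in the angular measure can be absorbed into $B$. We assume, for some $B_0,\gamma>0$ and $\gamma'\in(0,1)$, that

$$0\le B\le B_0,\qquad B=0\ \text{ unless }\ |v-v_*|\ge\gamma\ \text{ and }\ \gamma'\le|\cos\theta|\le1-\gamma'. \tag{2}$$

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|\cdot|_p$ for that of $L^p(\mathbb R^2)$. Put

$$f^\sharp(t,x,v)=f(t,x+tv_1,v),\qquad \bar f(v)=\operatorname*{ess\,sup}_{x}|f(x,v)| .$$

A *solution* on a time interval $I$ starting at $0$ is a function $f\ge0$ such that

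- $f$ is bounded on $[0,T]\times\Omega$ for each $T\in I$;
- $f^\sharp\in C^1(I;L^1(\Omega))$ and $\frac{d}{dt}f^\sharp=Q(f)^\sharp$.

These are the strong solutions of [1, Theorem 1.1]. As in the statement of that theorem, the $C^1$ condition is on $f^\sharp$, since the data need not be differentiable in $x$.

**Theorem.** *Assume (2). There is $c>0$, depending only on $B_0,\gamma,\gamma'$, such that the following holds with*

$$\tau(M,E)=\min\Big\{1,\ \frac{c}{E(1+M)^3}\Big\}.$$

*Let $f_0\ge0$ be nonzero, with*

$$M_0=\|f_0\|_\infty<\infty,\qquad c_0=|\bar f_0|_1<\infty,\qquad E=\int_\Omega|v|^2f_0\,dx\,dv<\infty .$$

*Then (1) has a solution $f$ on an interval $[0,T_\infty)$, with these properties.*

1. **Conservation.** *Mass, momentum and energy are conserved.*
2. **Lifespan.** *$T_\infty>\tau(M_0,E)$. For $t\le\tau(M_0,E)$ we have $\|f(t)\|_\infty\le2M_0$ and $|\bar f(t)|_1\le2c_0$.*
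3. **Blow-up.** *If $T_\infty<\infty$, then $\lim_{t\to T_\infty}\|f(t)\|_\infty=\infty$. More precisely,*
$$1+\|f(t)\|_\infty\ge\Big(\frac{c}{E\,(T_\infty-t)}\Big)^{1/3}\qquad\text{when }0<T_\infty-t\le1 .$$
4. **Uniqueness and stability.** *Every solution with datum $f_0$ is a restriction of $f$. If $T<T_\infty$, $g$ is any solution on $[0,T]$, and $f,g\le M$ on $[0,T]$, then*
$$\|f(t)-g(t)\|_1\le e^{Ct}\,\|f_0-g(0)\|_1\qquad(0\le t\le T),$$
*where $C$ depends only on $B_0,\gamma,\gamma',M,T,c_0,E$.*

In particular, on data as above with $\|f_0\|_\infty\le M$ and energy at most $E$, the map $f_0\mapsto f$ is continuous from $L^1$ to $C([0,\tau(M,E)];L^1)$.

### Previous work

The theorem contains Theorem 1.1 of Arkeryd and Nouri [1]. That result asserts existence, uniqueness, $L^1$-continuous dependence, conservation, and the limit in part 3. It also assumes $\inf_xf_0>0$ and a lower bound on $\int B\,d\theta$, which we do not need. Continuous dependence is established there as the estimate in part 4, on a common interval where both solutions are bounded.

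To our knowledge, the proof in [1] is the only one in the literature. It starts from the global theory of the anyon equation [2]. It makes the estimates of that theory uniform in the anyon parameter, using the interaction functional of Bony and Cercignani [5, 6], and passes to the limit. Energy conservation is then recovered from two lemmas on large velocities.

Two sequels treat three-dimensional velocities, and both state the blow-up alternative with $\limsup$. The paper [3] uses a regularised equation and the stronger hypothesis $\int(1+|v|^2)\sup_xf_0\,dv<\infty$, and its time step depends on this quantity. The paper [4] drops the two positivity assumptions and again uses approximations and the Bony functional. Functionals of this type also underlie recent large-data results for the classical Boltzmann equation in one space dimension [7, 8].

### What is new

The main contribution is the proof. It rests on the standard interpolation inequality

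$$|\varphi|_1^2\le4\pi\,|\varphi|_\infty\int_{\mathbb R^2}|v|^2\varphi\,dv\qquad(\varphi\ge0), \tag{3}$$

which follows by optimising $|\varphi|_1\le\pi R^2|\varphi|_\infty+R^{-2}\int|v|^2\varphi$ over $R$. The exponent on the left is $2$, which is also the degree of the collision rate in the density. So a bounded solution of finite energy has a bounded total collision rate at each time, and no interaction functional is needed. A second use of (3) provides the small constant in our a priori estimate.

The table shows what replaces each part of the original argument. Numbers refer to the arXiv version of [1].

| In [1] | Here |
|---|---|
| Anyon theory [2], Lemma 2.2, passage to the limit | One contraction (Lemma 4) |
| Bony functional and small-set estimates (Lemmas 2.3, 3.1, 3.2) | Inequality (3), used twice |
| Separate bounds on $\int\sup_xf\,dv$ and $\sup f$ (Lemmas 3.3, 3.4) | One linear inequality, (12) |
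| Velocity tails and energy conservation (Section 5) | Fubini's theorem |

The explicit lifespan independent of $c_0$, the blow-up rate, and stability without any hypothesis on $\bar g$ or on the energy of $g$ also appear to be new. Independence of $c_0$ is what gives a limit in part 3, rather than only a $\limsup$. By comparison, the time step in [1, Lemma 3.4] involves a bound for $\int\sup_xf\,dv$, which is at least $c_0$.

Three ideas are borrowed, and all are proved below. The transversality in Lemma 1(c), and its use to turn a time integral into a space integral, come from [1, 2]. Adding $\lambda f$ to preserve positivity is a classical device. Estimating only the positive part of a difference is known from the homogeneous Boltzmann equation; see [9].

## 2. The collision integral

The quartic terms in $Q$ cancel, so $Q(f)=P(f)-f\nu(f)$, where

$$P(f)=\int Bf'f'_*(1+f+f_*)\,dv_*dn,\qquad \nu(f)=\int Bf_*(1+f'+f'_*)\,dv_*dn .$$

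Put $\Gamma(\varphi,\psi)=\int B\,\varphi'\psi'_*\,dv_*dn$. Then

$$0\le P(f)\le(1+2M)\,\Gamma(f,f)\qquad\text{if }0\le f\le M. \tag{4}$$

The measure $d\mu=B\,dv\,dv_*dn$ is invariant under the usual involutions

$$(v,v_*,n)\mapsto(v_*,v,-n),\qquad (v,v_*,n)\mapsto(v',v'_*,-n).$$

Indeed, both preserve $|v-v_*|$, $\theta$ and $dv\,dv_*dn$.

**Lemma 1.** *Let $b=6\pi B_0/\gamma'^2$ and $\kappa=\gamma\gamma'/\sqrt2$. For measurable $\varphi,\psi\ge0$ on $\mathbb R^2$:*

(a) *$\int B\,(\varphi_*+\varphi'+\varphi'_*)\,dv_*dn\le b|\varphi|_1$ for every $v$.*

(b) *For $p\in\{1,\infty\}$, both $|\Gamma(\varphi,\psi)|_p$ and $|\Gamma(\psi,\varphi)|_p$ are at most $b|\varphi|_1|\psi|_p$.*

(c) *Where $B\ne0$, either $|v_1-v'_1|\ge\kappa$ or $|v_1-v'_{*1}|\ge\kappa$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Write $u=v_*-v$ and $n=e^{i\alpha}u/|u|$. Then $dn=d\alpha$ and

$$v'-v=\cos\alpha\;e^{i\alpha}u,\qquad v'_*-v=-i\sin\alpha\;e^{i\alpha}u .$$

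Where $B\ne0$, (2) gives $|\cos\alpha|\ge\gamma'$ and $|\sin\alpha|\ge1-|\cos\alpha|\ge\gamma'$. For fixed $v$ and such $\alpha$, the maps $v_*\mapsto v'$ and $v_*\mapsto v'_*$ are therefore similarities with Jacobian at least $\gamma'^2$. This proves (a), and hence (b) for $p=\infty$.

For $p=1$, invariance of $\mu$ shows that both norms in (b) equal $\int\varphi\psi_*\,d\mu$, and (a) applies.

Finally, where $B\neq0$, the vectors $v'-v$ and $v'_*-v$ are orthogonal and have length at least $\gamma\gamma'$. One of them makes an angle of at most $\pi/4$ with the first coordinate axis. This proves (c). ∎

By (a), the collision integrals do not depend on the choice of representatives. From now on,

$$K=K(M)=b(1+2M).$$

**Lemma 2.** *Let $f,g\in L^1(\mathbb R^2)$ take values in $[0,M]$. Then*

$$|\nu(f)-\nu(g)|_\infty\le K|f-g|_1, \tag{5}$$

$$|P(f)-P(g)|_1,\ \ |f\nu(f)-g\nu(g)|_1\ \le\ K\,(|f|_1+|g|_1)\,|f-g|_1, \tag{6}$$

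$$\int|v|^2P(f)\,dv,\ \ \int|v|^2f\nu(f)\,dv\ \le\ 2K|f|_1\int|v|^2f\,dv . \tag{7}$$

*Moreover $\int Q(f)\,dv=0$. If $\int|v|^2f\,dv<\infty$, then also $\int vQ(f)\,dv=0$ and $\int|v|^2Q(f)\,dv=0$.*

*Proof.* With $d=|f-g|$,

$$|f_*(1+f'+f'_*)-g_*(1+g'+g'_*)|\le(1+2M)(d_*+d'+d'_*).$$

So Lemma 1(a) gives (5).

Let $W(f)=ff_*(1+f'+f'_*)$. By invariance of $\mu$, both left sides of (6) are at most

$$\int|W(f)-W(g)|\,d\mu\le(1+2M)\int\big[f\,(d_*+d'+d'_*)+g_*\,d\,\big]\,d\mu ,$$

and Lemma 1(a) gives (6).

Since $|v'|^2+|v'_*|^2=|v|^2+|v_*|^2$, both left sides of (7) are at most $\int(|v|^2+|v_*|^2)W(f)\,d\mu$. Together with $W(f)\le(1+2M)ff_*$, this gives (7).

For $\phi\in\{1,v_1,v_2,|v|^2\}$, under the stated assumptions, the integrals converge absolutely and

$$\int\phi\,Q(f)\,dv=\frac12\int(\phi'+\phi'_*-\phi-\phi_*)\,W(f)\,d\mu=0 .\qquad∎$$

## 3. Conservation, stability and local existence

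For $f\in L^1(\Omega)$ define

$$N(f)=\|f\|_\infty+|\bar f|_1+\int_\Omega|v|^2|f|\,dx\,dv\ \in[0,\infty].$$

Note that $\|f\|_\infty=|\bar f|_\infty$. Call a solution *regular* if $N(f(t))$ is bounded on compact time intervals.

**Conservation laws.** For any solution, Lemma 2 applies to $f(t,x,\cdot)$ for almost every $x$. Hence every solution conserves mass. For a regular solution, (7) shows that $|v|^2Q(f)$ is bounded in $L^1(\Omega)$ on compact time intervals. We may thus multiply

$$f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp\,ds$$

by $v$ or $|v|^2$, integrate over $\Omega$, and use Fubini's theorem. So *regular solutions conserve mass, momentum and energy.*

**Lemma 3 (stability).** *Let $f,g\le M$ be solutions on $[0,T]$, and suppose $|\bar f(t)|_1\le A$ on $[0,T]$. Then*

$$\|f(t)-g(t)\|_1\le e^{6KAt}\|f(0)-g(0)\|_1 .$$

*Proof.* The map $P$ is monotone on nonnegative functions. On the set $\{f>g\}$ we therefore have

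$$Q(f)-Q(g)\le\big[P(f)-P(\min\{f,g\})\big]+f\,|\nu(g)-\nu(f)| .$$

The right side is nonnegative everywhere. By (6) and (5), its integral over $\Omega$ is at most $3KA\|f-g\|_1$. Put $z=f-g$. Since $\partial_t(z^\sharp)_+=\mathbf 1_{\{z^\sharp>0\}}\partial_tz^\sharp$ almost everywhere,

$$\|z_+(t)\|_1\le\|z_+(0)\|_1+3KA\int_0^t\|z(s)\|_1\,ds .$$

Now $|z|=2z_+-z$, and $\int_\Omega z$ is constant in time. Hence

$$\|z(t)\|_1\le\|z(0)\|_1+6KA\int_0^t\|z(s)\|_1\,ds,$$

and Gronwall's lemma concludes the proof. ∎

**Lemma 4 (local existence).** *For each $A>0$ there is $\delta>0$ such that every $f_0\ge0$ with $N(f_0)\le A/2$ is the datum of a regular solution on $[0,\delta]$.*

*Proof.* Free transport is a strongly continuous group of isometries of $L^1(\Omega)$, and it preserves $N$. The norm $N$ is lower semicontinuous on $L^1(\Omega)$: pass to an almost everywhere convergent subsequence and use Fatou's lemma. Consequently

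$$D=\{f\ge0:\ N(f)\le A\}$$

is closed in $L^1(\Omega)$. Also, by Riemann sums, $N(\int_0^tH\,ds)\le t\sup_sN(H(s))$ for every continuous $H:[0,t]\to L^1(\Omega)$.

Let $\lambda=4K(A)A$. For $f,g\in D$, Lemmas 1(b) and 2 and the bound $P(f)\le(1+2A)\Gamma(\bar f,\bar f)$ give

$$\nu(f)\le\lambda,\qquad N(P(f))\le\lambda A,\qquad\|Q(f)-Q(g)\|_1\le\lambda\|f-g\|_1 . \tag{8}$$

Thus $R(f)=Q(f)+\lambda f$ satisfies $0\le R(f)\le P(f)+\lambda f$ on $D$. It follows that $N(R(f))\le2\lambda A$. Also, $R$ is $2\lambda$-Lipschitz on $D$ in the $L^1$ norm.

Take $\delta=1/(4\lambda)$ and define

$$(\Psi f)^\sharp(t)=e^{-\lambda t}f_0+\int_0^te^{-\lambda(t-s)}R(f)^\sharp(s)\,ds .$$

Then $\Psi$ maps the complete metric space $C([0,\delta];D)$, with distance $\sup_t\|f(t)-g(t)\|_1$, into itself, and has Lipschitz constant at most $1/2$. The integrand is continuous in $L^1$. So the fixed point has $f^\sharp\in C^1([0,\delta];L^1)$ and

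$$\tfrac d{dt}f^\sharp=R(f)^\sharp-\lambda f^\sharp=Q(f)^\sharp .\qquad∎$$

## 4. The a priori estimate

Put $\ell=1+1/\kappa$.

**Proposition 5.** *Let $f\le M$ be a regular solution on $[0,T]$ with datum $f_0$ and energy $E$. Put $\sigma=4\pi\ell MET$, and suppose that*

$$T\le1,\qquad K(M)^2\,\sigma\le1/25 . \tag{9}$$

*Then $|\bar f(t)|_p\le2|\bar f_0|_p$ for $t\in[0,T]$ and $p\in\{1,\infty\}$.*

*Proof.* Define

$$\Phi=f_0+\int_0^TP(f)^\sharp(s)\,ds,\qquad G=\bar\Phi,\qquad h(v)=\min\Big\{TM,\ \ell\int_{\mathbb T}\Phi(y,v)\,dy\Big\}.$$

Dropping the loss term gives $f^\sharp(t)\le\Phi$, so $\bar f(t)\le G$ for $t\le T$. Since $f$ is regular, (8) gives $N(\Phi)<\infty$, so $G\in L^1\cap L^\infty$. Choose Borel representatives with $0\le\Phi(x,v)\le G(v)$ everywhere. It suffices to show that $|G|_p\le2|\bar f_0|_p$.

*Step 1: $h$ is small in $L^1$.* By (6) with $g=0$, and then (3),

$$\|P(f(s))\|_1\le K\int_{\mathbb T}|f(s,x,\cdot)|_1^2\,dx\le4\pi KME .$$

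From the definition of $h$,

$$h(v)\le\min\Big\{TM,\ \ell\int_{\mathbb T}f_0(y,v)\,dy\Big\}+\ell\int_0^T\!\!\int_{\mathbb T}P(f)(s,y,v)\,dy\,ds .$$

The first term is bounded by $TM$ and has second moment at most $\ell E$. By (3), its integral is at most $\sqrt\sigma$. The integral of the second term is at most $K\sigma$. Hence, by (9),

$$K|h|_1\le K\sqrt\sigma+K^2\sigma\le\tfrac15+\tfrac1{25}<\tfrac14 . \tag{10}$$

*Step 2: $h$ bounds integrals along transversal lines.* Put

$$F(s,y,w)=\min\{M,\ \Phi(y-sw_1,w)\}.$$

Then $f\le F$ almost everywhere, and $F(s,y,w)\le G(w)$ everywhere. We claim that, for every $x$,

$$\int_0^TF(s,x+sv_1,w)\,ds\le h(w)\qquad\text{if }|v_1-w_1|\ge\kappa . \tag{11}$$

The bound $TM$ is clear. For the other bound, let $a=v_1-w_1$. An interval of length $T|a|$ is covered by at most $T|a|+1$ periods, so

$$\int_0^T\Phi(x+sa,w)\,ds\le\frac{T|a|+1}{|a|}\int_{\mathbb T}\Phi(y,w)\,dy\le\ell\int_{\mathbb T}\Phi(y,w)\,dy .$$

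*Step 3: a linear inequality for $G$.* By (4) and Tonelli's theorem, for almost every $(x,v)$,

$$\Phi(x,v)\le\bar f_0(v)+(1+2M)\int B\left[\int_0^TF(s,x+sv_1,v')\,F(s,x+sv_1,v'_*)\,ds\right]dv_*dn .$$

By Lemma 1(c), wherever $B\ne0$, estimate (11) applies to at least one of the two factors. Bound the other factor by $G$. The bracket is then at most $h(v')G(v'_*)+G(v')h(v'_*)$, which does not depend on $x$. Therefore

$$G\le\bar f_0+(1+2M)\big[\Gamma(h,G)+\Gamma(G,h)\big]. \tag{12}$$

For $p\in\{1,\infty\}$, Lemma 1(b) and (10) now give

$$|G|_p\le|\bar f_0|_p+2K|h|_1|G|_p\le|\bar f_0|_p+\tfrac12|G|_p .$$

Since $|G|_p$ is finite, the proposition follows. ∎

## 5. Proof of the theorem

Take $c=(10800\,\pi\ell b^2)^{-1}$. Since $3M_0(1+6M_0)^2\le108(1+M_0)^3$, condition (9) holds with $M=3M_0$ whenever $T\le\tau(M_0,E)$.

**Existence and part 1.** By Lemmas 3 and 4, $f_0$ has a unique maximal regular solution $f$, defined on an interval $[0,T_\infty)$. It conserves mass, momentum and energy by Section 3. If $T_\infty<\infty$, then $N(f(t))$ is unbounded. Otherwise Lemma 4, applied at a time close to $T_\infty$, would extend $f$.

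**Part 2.** Write $\tau=\tau(M_0,E)$ and $J=[0,\tau]\cap[0,T_\infty)$. By (8), $Q(f)$ is bounded on compact time intervals, so $t\mapsto\|f(t)\|_\infty=\|f^\sharp(t)\|_\infty$ is continuous.

This function cannot reach $3M_0$ on $J$. At the first such time, Proposition 5 with $M=3M_0$ would bound it by $2M_0$. So Proposition 5 applies on $[0,T]$ for every $T\in J$, and gives

$$\|f(t)\|_\infty\le2M_0,\qquad|\bar f(t)|_1\le2c_0\qquad(t\in J).$$

As energy is conserved, $N(f(t))$ is bounded on $J$. Hence $T_\infty>\tau$.

**Part 3.** For $t<T_\infty$, the function $f(t+\cdot)$ is the maximal regular solution with datum $f(t)$. This datum is nonzero and has energy $E$. By part 2,

$$T_\infty-t>\min\Big\{1,\ \frac{c}{E\,(1+\|f(t)\|_\infty)^3}\Big\}.$$

When $T_\infty-t\le1$, this gives the stated lower bound. In particular $\|f(t)\|_\infty\to\infty$ as $t\to T_\infty<\infty$.

**Part 4.** Suppose $f,g\le M$ on $[0,T]$. Apply part 2 to $f$ on consecutive intervals of length $\tau(M,E)$. This gives

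$$|\bar f(t)|_1\le A:=2^{\lceil T/\tau(M,E)\rceil}c_0\qquad(0\le t\le T).$$

Lemma 3 yields the stability estimate with $C=6K(M)A$.

In particular, any solution with datum $f_0$, regular or not, agrees with $f$ on their common interval. By part 3 it cannot be defined up to and including a finite $T_\infty$. It is therefore a restriction of $f$. ∎
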